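# Poisson concentration from a telescoping sum: short proofs of the Bachmann–Peccati inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main concentration theorem of Bachmann and Peccati for Poisson functionals, with the same constants and fewer hypotheses. No functional inequality is quoted. The proof writes a test function as a telescoping sum, applies the Mecke formula, and maximises over one real variable. The same telescoping sum gives a direct proof of their convex distance inequality, with the constant 1/4 in place of 1/10.

## 1. Results

Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\mu$ on a countably generated measurable space $\mathbb X$. Let $F$ be a measurable real function of configurations. We also write $F$ for $F(\eta)$, and we put $D_xF(\xi)=F(\xi+\delta_x)-F(\xi)$. For $\beta\in\mathbb R$ define

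$$
V_\beta^+=\int (D_xF(\eta))^2\,\mathbf 1_{\{D_xF(\eta)\le\beta\}}\,\mu(dx)+\int (D_xF(\eta-\delta_x))^2\,\mathbf 1_{\{D_xF(\eta-\delta_x)>\beta\}}\,\eta(dx).
$$

Define $V_\beta^-$ in the same way with both inequalities reversed, so that $V_\beta^-(F)=V_{-\beta}^+(-F)$. Let

$$
\phi(z)=e^z-z-1,\qquad \psi(z)=ze^z-e^z+1=e^z\phi(-z).
$$

For $u>0$ put

$$
\Phi_\beta(u)=\frac{\max\{\psi(u\beta),\phi(-u\beta)\}}{u\beta^2},\qquad \Psi_\beta(u)=\frac{\phi(u|\beta|)}{u\beta^2},
$$

with $\Phi_0(u)=\Psi_0(u)=u/2$. The maximum is the first entry if $\beta>0$ and the second if $\beta<0$, so these are the functions used in [4].

**Theorem 1.** *Let $\beta\in\mathbb R$ and $\lambda,\theta>0$ satisfy $\theta\Phi_\beta(\lambda)<1$. If $\mathbb E e^{\lambda V_\beta^+/\theta}<\infty$, then $F$ is integrable and*

$$
\log\mathbb E e^{\lambda(F-\mathbb EF)}\le\frac{\theta\,\Psi_\beta(\lambda)}{1-\theta\,\Phi_\beta(\lambda)}\,\log\mathbb E e^{\lambda V_\beta^+/\theta}.\tag{1}
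$$

*The same holds with $F,V_\beta^+,\Phi_\beta,\Psi_\beta$ replaced by $-F,V_\beta^-,\Phi_{-\beta},\Psi_{-\beta}$.*

Since (1) is trivial when its right side is infinite, this contains the whole of the main theorem of Bachmann and Peccati [4, Theorem 3.2]: both tails, every $\beta$, and the integrability assertions. It is slightly stronger. For $\beta\neq0$, they obtain integrability only under an extra pointwise assumption, namely $DF\le\beta$ if $\beta>0$ and $DF\ge\beta$ if $\beta<0$.

A principal motivation of [4] was to find an intrinsic proof of Reitzner's convex distance inequality. For a finite configuration $\xi$ and a measurable set $A$ of finite configurations, let

$$
d_T(\xi,A)=\sup_{\int u^2d\xi\le1}\ \inf_{\nu\in A}\int u\,d(\xi-\nu)_+ .
$$

As in [4], we take $d_T(\cdot,A)$ to be measurable. The remark in Section 4 shows that this is inessential.

**Theorem 2.** *If $\mu$ is finite and $\mathbb P(\eta\in A)>0$, then*

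$$
\mathbb P(\eta\in A)\;\mathbb E e^{d_T(\eta,A)^2/4}\le1.
$$

### Previous work

To my knowledge, the only earlier proof of the full statement of [4, Theorem 3.2] is the original one. It adapts the entropy method of Boucheron, Lugosi and Massart [6]. Besides the Mecke formula and Herbst's integration, it uses:

1. Wu's logarithmic Sobolev inequality [16], itself proved by martingale representation, Itô's formula and a two-variable convexity argument;
2. Massart's entropy decoupling lemma [13];
3. convexity of the log-Laplace transform of $V_\beta^+$;
4. the Poincaré inequality, to show that $F$ is integrable;
5. a uniform integrability argument with perturbed parameters, to show that $e^{\lambda F}$ is integrable.

Wu's inequality was extended by Chafaï [7], and reproved on $\mathbb N$ through the Poisson–Föllmer process in [3]. The moment inequalities of [1, 9] recover consequences of the case $\beta=0$ up to constants. Gozlan, Herry and Peccati [8] recover some applications by optimal transport, but not the theorem for general functionals.

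Reitzner [14] proved Theorem 2 on locally compact second countable Hausdorff spaces, using Talagrand's theorem [15] and binomial approximation. It is recovered in [8] from Marton's inequality [12], again through binomial processes. The intrinsic proof in [4, Theorem 8.2] uses Sion's minimax theorem and two self-bounding inequalities, and gives the constant $1/10$.

### What is new

The contribution is the two proofs.

For Theorem 1, items 1 and 2 are replaced by a single inequality, Lemma 4, and items 3–5 are not needed. Lemma 4 is the dual form of Wu's inequality, so its statement is not new, but in this form it has a very short direct proof. The proofs in [3, 7, 16] interpolate the density and then need convexity to return to it. We leave the density alone and interpolate the test function, after which a pointwise maximisation suffices.

We keep Herbst's integration, and the idea from [4] of splitting the $\mu$-integral before applying the Mecke formula. Controlling the energy by its own exponential moment is an idea from [2, 5, 6].

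For Theorem 2, we reach $A$ by randomly deleting points of $\eta$. No entropy, minimax theorem or binomial approximation is used.

## 2. A telescoping sum

We use three textbook facts about Poisson processes [11, Chapters 3–5].

- We may take $\eta=\sum_i\delta_{x_i}$.
- Attaching i.i.d. marks to the points gives a Poisson process with the product intensity.
- A Poisson process $\chi=\sum_i\delta_{y_i}$ with intensity $m$ satisfies the *Mecke formula*
$$
\mathbb E\sum_i h(y_i,\chi)=\mathbb E\int h(y,\chi+\delta_y)\,m(dy)
$$
whenever $h\ge0$ or either side converges absolutely.

Give each point $x_i$ an independent uniform *arrival time* $t_i\in(0,1)$. For a subcollection $\zeta$ of the points, let $\zeta_t$ be the configuration of those that arrive **strictly before** time $t$.

For the rest of this section, $\mu$ is finite. For bounded measurable $g\ge0$ and $t\in[0,1]$, put

$$
g_t(\xi)=\mathbb E\,g(\xi+\eta_{1-t})=e^{-(1-t)\mu(\mathbb X)}\sum_{k\ge0}\frac{(1-t)^k}{k!}\int g(\xi+\delta_{y_1}+\dots+\delta_{y_k})\,\mu^k(dy).
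$$

Then $g_t(\xi)>0$ whenever $g(\xi)>0$. Differentiating the series gives

$$
\partial_tg_t(\xi)=\int\big(g_t(\xi)-g_t(\xi+\delta_x)\big)\,\mu(dx).\tag{2}
$$

**Lemma 3.** *Let $\zeta$ be any subcollection of the points such that $g(\zeta_t)>0$ for all $t\in[0,1]$. Put $r(x,t)=g_t(\zeta_t+\delta_x)/g_t(\zeta_t)$. Then*

$$
\log g(\zeta)-\log\mathbb E g(\eta)=\sum_{(x_i,t_i)\in\zeta}\log r(x_i,t_i)+\int_0^1\!\!\int\big(1-r(x,t)\big)\,\mu(dx)\,dt.
$$

*Proof.* The function $t\mapsto\log g_t(\zeta_t)$ runs from $\log\mathbb Eg(\eta)$ to $\log g(\zeta)$. It jumps by $\log r(x_i,t_i)$ at each of the finitely many arrival times of $\zeta$. Between them, its derivative is $\int(1-r(x,t))\,\mu(dx)$ by (2). ∎

The ratio $r$ is familiar as the intensity of the Poisson–Föllmer process [3, 10], but we do not need to construct that process.

## 3. Proof of Theorem 1

Now $\mu$ is $\sigma$-finite. For a bounded functional $f$, write $\mathbb E_fY=\mathbb E[e^fY]/\mathbb Ee^f$.

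**Lemma 4.** *For every bounded functional $f$ and every functional $W$ that is bounded below,*

$$
\mathbb E_fW\le\log\mathbb Ee^W+\mathbb E_f\int\psi(D_xf)\,\mu(dx).\tag{3}
$$

*Proof.* Suppose first that $W$ is bounded and depends only on $\eta|_B$, where $\mu(B)<\infty$. Apply Lemma 3 on $B$, with $g=e^W$ and $\zeta=\eta|_B$:

$$
W-\log\mathbb Ee^W=\sum_{i:\,x_i\in B}\log r(x_i,t_i)+\int_0^1\!\!\int_B(1-r)\,d\mu\,dt.
$$

Here $\log r$ is bounded. Inserting a point $x$ with arrival time $t$ multiplies $e^f$ by $e^{D_xf}$ and does not change $r(x,t)$. So, multiplying by $e^f$ and using the Mecke formula, we get

$$
\mathbb E_fW-\log\mathbb Ee^W=\mathbb E_f\int_0^1\!\!\int_B\big(e^{D_xf}\log r(x,t)+1-r(x,t)\big)\,\mu(dx)\,dt.
$$

This gives (3), because $\max_{r>0}\,(e^d\log r+1-r)=\psi(d)\ge0$, the maximum being attained at $r=e^d$.

For a general bounded $W$, take sets $B_k\uparrow\mathbb X$ of finite measure and apply (3) to $\mathbb E[W\mid\eta|_{B_k}]$. This bounded martingale converges to $W$, and the last term of (3) does not involve $W$. If $W$ is only bounded below, apply (3) to $\min(W,k)$ and use monotone convergence. ∎

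*Proof of Theorem 1.* The last assertion is the first one applied to $-F$ and $-\beta$, so we prove the first. Put

$$
V=V_\beta^+,\qquad s=\lambda/\theta,\qquad L=\log\mathbb Ee^{sV},\qquad a(u)=u\,\Phi_\beta(u).
$$

The hypotheses are $a(\lambda)<s$ and $L<\infty$. The formulas

$$
\psi(z)=z^2\int_0^1te^{tz}\,dt,\qquad \phi(-z)=z^2\int_0^1(1-t)e^{-tz}\,dt
$$

show that $a(u)/u^2$ is nondecreasing, and that

$$
\psi(ud)\le a(u)d^2\quad(d\le\beta),\qquad\phi(-ud)\le a(u)d^2\quad(d>\beta).\tag{4}
$$

Moreover,

$$
\int_0^\lambda\frac{a(u)}{u^2}\,du\le\Psi_\beta(\lambda).\tag{5}
$$

Indeed, for $\beta>0$ the integrand is $\Psi_\beta'(u)$, and for $\beta\le0$ it is at most $a(\lambda)/\lambda^2=\Psi_\beta(\lambda)/\lambda$.

**Step 1: bringing in $V$.** Let $f=\max(-n,\min(F,n))$ and $0<u\le\lambda$. The number $D_xf$ lies between $0$ and $D_xF$, and both $\psi$ and $\phi$ increase as their argument moves away from $0$. Hence $\psi(z)=e^z\phi(-z)$ and (4) give

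$$
e^{uf(\eta)}\psi(uD_xf)=e^{uf(\eta+\delta_x)}\phi(-uD_xf)\le a(u)(D_xF)^2\times
\begin{cases}
e^{uf(\eta)}&\text{if }D_xF\le\beta,\\
e^{uf(\eta+\delta_x)}&\text{if }D_xF>\beta.
\end{cases}
$$

Integrate with respect to $\mathbb P\otimes\mu$, using the Mecke formula in the second case. The right side becomes $a(u)\,\mathbb E[e^{uf}V]$. By Lemma 4, for every $W$ that is bounded below,

$$
\mathbb E_{uf}W\le\log\mathbb Ee^W+a(u)\,\mathbb E_{uf}V.\tag{6}
$$

**Step 2: two choices of $W$.** We have $\mathbb E_{uf}V<\infty$, since $f$ is bounded and $L<\infty$. Taking $W=sV$ in (6) therefore gives

$$
\mathbb E_{uf}V\le\frac{L}{s-a(u)}\le\frac{L}{s-a(\lambda)}.
$$

Now take $W=u(f-\mathbb Ef)$, and write $K(u)=\log\mathbb Ee^{u(f-\mathbb Ef)}$. Then (6) gives

$$
\Big(\frac{K(u)}u\Big)'=\frac{uK'(u)-K(u)}{u^2}\le\frac{a(u)}{u^2}\cdot\frac{L}{s-a(\lambda)}.
$$

Since $K(u)/u\to0$ as $u\downarrow0$, integration and (5) yield

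$$
\log\mathbb Ee^{\lambda(f-\mathbb Ef)}\le\frac{\lambda\Psi_\beta(\lambda)}{s-a(\lambda)}\,L=:C.\tag{7}
$$

The constant $C$ is exactly the right side of (1), and it does not depend on $n$.

**Step 3: letting $n\to\infty$.** By (7),

$$
\mathbb E|f-\mathbb Ef|=2\,\mathbb E(f-\mathbb Ef)_+\le2e^C/\lambda.
$$

Choose $b$ with $\mathbb P(|F|\le b)\ge1/2$. On this event $|f-\mathbb Ef|\ge|\mathbb Ef|-b$, so $|\mathbb Ef|\le b+4e^C/\lambda$. Thus $\mathbb E|f|$ is bounded in $n$, and $F$ is integrable by monotone convergence. Hence $\mathbb Ef\to\mathbb EF$, and Fatou's lemma turns (7) into (1). ∎

The extra assumptions on $DF$ in [4] serve to compare $V_\beta^+(f)$ with $V_\beta^+(F)$. They are unnecessary here because Step 1 splits according to $D_xF$, so $V_\beta^+(f)$ never appears.

## 4. Proof of Theorem 2

**Reduction.** In the definition of $d_T$ we may restrict to $u\ge0$. So $d_T(\cdot,A)$ is unchanged if we add to $A$ all subconfigurations of its elements. The enlarged set is measurable, because it equals $\{d_T(\cdot,A)=0\}$: outside it, a constant $u$ shows that the distance is positive. We may therefore assume that $A$ is closed under deleting points. In particular, it contains the empty configuration.

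**Random deletion.** Take $g=\mathbf 1_A$ in Section 2. Inspect the points of $\eta$ in order of arrival, and let $\zeta_t$ consist of those kept before time $t$. Put

$$
r(x,t)=\frac{g_t(\zeta_t+\delta_x)}{g_t(\zeta_t)},\qquad r_i=r(x_i,t_i),\qquad q_i=\min\{1,-2\log r_i\}.
$$

Delete $x_i$ with probability $q_i$, using a further independent uniform mark attached to $x_i$.

Since $A$ is closed under deletion, $g_t$ is nonincreasing in the configuration and vanishes outside $A$. Thus $0\le r\le1$. Also, a point that would take the kept configuration out of $A$ has $r_i=0$ and is deleted. By induction, $\zeta_t\in A$ for all $t$, so $r$ is well defined and $\zeta=\zeta_1\in A$.

Let $\mathbb E'$ denote expectation over the deletion marks alone. If $u\ge0$ and $\sum_iu(x_i)^2\le1$, then

$$
\inf_{\nu\in A}\int u\,d(\eta-\nu)_+\le\mathbb E'\!\int u\,d(\eta-\zeta)=\mathbb E'\sum_iu(x_i)q_i\le\Big(\mathbb E'\sum_iq_i^2\Big)^{1/2}.
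$$

Therefore

$$
d_T(\eta,A)^2\le\mathbb E'\sum_iq_i^2.\tag{8}
$$

Next, apply Lemma 3 and take $\mathbb E'$. With the convention $0\log0=0$, this gives

$$
\log\mathbb P(\eta\in A)=\mathbb E'\Big[-\sum_i(1-q_i)\log r_i-\int_0^1\!\!\int(1-r)\,d\mu\,dt\Big].\tag{9}
$$

**A scalar inequality.** As in Talagrand's induction [15], we use

$$
\tfrac14q_i^2-(1-q_i)\log r_i\le\log(2-r_i).\tag{10}
$$

To prove it, put $y=q_i/2\in[0,\tfrac12]$. The left side equals $y-y^2$, and $r_i\le e^{-y}$. So (10) follows from

$$
e^{y-y^2}+e^{-y}=2e^{-y^2/2}\cosh(y-y^2/2)\le2e^{-y^2/2}\cosh y\le2.
$$

**Conclusion.** Define

$$
M_t=\prod_{i:\,t_i<t}(2-r_i)\;\exp\Big(-\int_0^t\!\!\int\big(1-r(x,\tau)\big)\,\mu(dx)\,d\tau\Big).
$$

By (8), (9), (10) and Jensen's inequality,

$$
\mathbb P(\eta\in A)\,e^{d_T(\eta,A)^2/4}\le\exp(\mathbb E'\log M_1)\le\mathbb E'M_1.\tag{11}
$$

It remains to check that $\mathbb EM_1=1$. Summing the jumps of $M_t$ and integrating its derivative between them gives

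$$
M_1-1=\sum_iM_{t_i}\big(1-r(x_i,t_i)\big)-\int_0^1\!\!\int M_t\big(1-r(x,t)\big)\,\mu(dx)\,dt.
$$

Both terms on the right are integrable, since $0\le M_t\le2^{\eta(\mathbb X)}$. For fixed $(x,t)$, the quantity $M_t(1-r(x,t))$ depends only on the marked points arriving before $t$. By the Mecke formula, the two terms therefore have the same expectation. Thus $\mathbb EM_1=1$, and taking expectations in (11) proves the theorem. ∎

**Remark on measurability.** If $d_T(\cdot,A)$ is not assumed measurable, the proof still bounds it by a measurable function of the marked points that satisfies the stated inequality. Only the reduction changes.

Split $\eta=\eta'+\eta''$ by fair coins, so that $\eta'$ and $\eta''$ are independent. Put $A^*=\{\xi:\mathbb P(\xi+\eta''\in A)>0\}$, and let $A'$ consist of the configurations all of whose subconfigurations lie in $A^*$. Membership in $A'$ is a measurable condition on the points, and $A'$ is closed under deletion.

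Every element of $A'$ is dominated by an element of $A$, so $d_T(\cdot,A)\le d_T(\cdot,A')$. Also $\mathbb P(\eta\in A,\ \eta'\notin A^*)=0$, while, given $\eta$, each of its subconfigurations equals $\eta'$ with positive probability. Hence $\mathbb P(\eta\in A')\ge\mathbb P(\eta\in A)$, and we can apply (11) to $A'$.

## References

Theorem numbers for [4] refer to the April 2015 arXiv version.

[1] R. Adamczak, B. Polaczyk, M. Strzelecki, *Modified log-Sobolev inequalities, Beckner inequalities and moment estimates*, arXiv:2007.10209.

[2] S. Aida, T. Masuda, I. Shigekawa, *Logarithmic Sobolev inequalities and exponential integrability*, J. Funct. Anal. 126 (1994), 83–101.

[3] S. Aryan, P. López-Rivera, Y. Shenfeld, *Improvement of Wu's logarithmic Sobolev inequality via the Poisson–Föllmer process*, Electron. Commun. Probab. (2025); arXiv:2410.06117.

[4] S. Bachmann, G. Peccati, *Concentration bounds for geometric Poisson functionals: logarithmic Sobolev inequalities revisited*, Electron. J. Probab. 21 (2016), no. 6; arXiv:1504.03138.

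[5] S. G. Bobkov, F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999), 1–28.

[6] S. Boucheron, G. Lugosi, P. Massart, *Concentration inequalities using the entropy method*, Ann. Probab. 31 (2003), 1583–1614.

[7] D. Chafaï, *Entropies, convexity, and functional inequalities*, J. Math. Kyoto Univ. 44 (2004), 325–363.

[8] N. Gozlan, R. Herry, G. Peccati, *Transport inequalities for random point measures*, arXiv:2002.04923.

[9] A. Gusakova, H. Sambale, C. Thäle, *Concentration on Poisson spaces via modified Φ-Sobolev inequalities*, arXiv:2009.00316.

[10] B. Klartag, J. Lehec, *Poisson processes and a log-concave Bernstein theorem*, Studia Math. 247 (2019), 85–107.

[11] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[12] K. Marton, *A measure concentration inequality for contracting Markov chains*, Geom. Funct. Anal. 6 (1996), 556–571.

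[13] P. Massart, *About the constants in Talagrand's concentration inequalities for empirical processes*, Ann. Probab. 28 (2000), 863–884.

[14] M. Reitzner, *Poisson point processes: large deviation inequalities for the convex distance*, Electron. Commun. Probab. 18 (2013), no. 96.

[15] M. Talagrand, *Concentration of measure and isoperimetric inequalities in product spaces*, Publ. Math. IHÉS 81 (1995), 73–205.

[16] L. Wu, *A new modified logarithmic Sobolev inequality for Poisson point processes and several applications*, Probab. Theory Related Fields 118 (2000), 427–438.
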